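\documentclass{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,graphicx}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\rGamma}{\reflectbox{\(\Gamma\)}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\disc}{\mathbb{D}}
\newcommand{\bddlin}{\mathscr{L}}
\newcommand{\kernel}{\mathsf{N}}
\newcommand{\range}{\mathsf{R}}
\newcommand{\domain}{\mathsf{D}}
\newcommand{\cran}[1]{\overline{\mathsf{R}(#1)}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\rad}[1]{\|(#1)_k\|_{\mathrm{Rad}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Div}{\operatorname{div}}

\swapnumbers \numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
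\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Bisectoriality and functional calculus]{Bisectoriality and the functional calculus of Hodge-Dirac operators in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Hodge-Dirac operator $\Pi_B$ which Hodge-decomposes $L^p(\R^n;X^N)$ has a bounded $H^\infty$ functional calculus there if and only if it is bisectorial. Here $p\in(1,\infty)$ is a single exponent and $X$ is any UMD space. This removes the R-boundedness and Rademacher maximal function hypotheses from a theorem of Hyt\"onen, McIntosh and Portal. The proof applies to coercive operators $BD$, where $D$ is any homogeneous Fourier multiplier of constant rank and positive order. We also show that the Hodge decomposition cannot be dispensed with, by constructing an R-bisectorial Hodge-Dirac operator on $\R^2$ which has no bounded $H^\infty$ functional calculus.
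\end{abstract}

\maketitle

\section{Introduction}

The Kato square root estimate \cite{AHLMT}, and many estimates for boundary value problems, express the fact that a first order operator with bounded measurable coefficients has a bounded $H^\infty$ functional calculus. In $L^2$, Axelsson, Keith and McIntosh \cite{akm} established this calculus for Hodge-Dirac operators $\Pi_B=\Gamma+B_1\Gamma^*B_2$ with accretive coefficients. In $L^p$, accretivity no longer guarantees even the resolvent bounds. One therefore asks for the weakest condition on the resolvent which gives the calculus.

Hyt\"onen, McIntosh and Portal \cite[Theorem 3.13]{hmp2}, building on \cite{hmp1}, showed that R-bisectoriality is such a condition. They assume it, together with the Hodge decomposition, for all $p$ in an open interval, and they impose structural conditions on a companion operator $\underline\Pi_B$. Their result extends to functions with values in a UMD space $X$, provided that $X$ and $X^*$ have the Rademacher maximal function property (RMF).

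Later work relaxed some of these assumptions in the scalar case. For first order operators $BD$, Hyt\"onen and McIntosh \cite{hm} proved that R-bisectoriality at one exponent suffices. Auscher and Stahlhut \cite{as} gave another proof, and showed that bisectoriality suffices on an interval of exponents which already contains a point of R-bisectoriality. Frey, McIntosh and Portal \cite{fmp} eliminated R-boundedness for coefficients which are accretive in $L^2$. In these results a randomized bound is thus either assumed at some exponent, or obtained for free in Hilbert space.

Here we show that no randomized bound is needed. If $\Pi_B$ Hodge-decomposes $L^p(\R^n;X^N)$, for one $p$ and an arbitrary UMD space $X$, then bisectoriality implies the boundedness of the $H^\infty$ calculus, with the same angle. Nothing is assumed about other exponents, about $\underline\Pi_B$, or about RMF. We deduce this from a theorem on operators $BD$, in which $D$ is a homogeneous multiplier of constant rank and of any order $m>0$. That theorem also gives $L^p$ and UMD-valued versions of the $L^2$ square root estimates of higher order \cite{AHMT} and of fractional order \cite{haardt}.

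One would then like to say simply that every bisectorial Hodge-Dirac operator has a bounded $H^\infty$ calculus. Our second result is that this is false, even for R-bisectorial operators with $B_2=B_1^{-1}$. As in the abstract example of McIntosh and Yagi \cite{my}, the obstruction is triangular truncation. The difficulty is to realize it by a closed differential operator with coefficient matrices of a fixed size.

The positive results rest on one observation. At frequencies much higher than $|\lambda|^{-1/m}$, the inversion of $I+\lambda BD$ is governed by the Hodge decomposition, which does not depend on $\lambda$. At the remaining frequencies one sees only integral operators with smooth, matrix-valued kernels. Such operators are automatically R-bounded on UMD-valued $L^p$ spaces, and their quadratic estimates can be transferred from the scalar case. The rough paraproducts, for which RMF was introduced in \cite{hmp1}, never appear.

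Section~\ref{sec:prelim} fixes the notation and quotes the tools from harmonic analysis, and Section~\ref{sec:main} contains the statements. Section~\ref{sec:const} treats constant coefficients and off-diagonal decay. In Section~\ref{sec:res} we obtain R-bounds for the resolvents, and in Section~\ref{sec:quad} the quadratic estimates. The functional calculus is deduced in Section~\ref{sec:fc}. The counterexample occupies Section~\ref{sec:ex}, which is independent of Sections~\ref{sec:const}--\ref{sec:fc}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X\neq\{0\}$ is a complex UMD space, $1<p,q<\infty$, and
\[
 Y:=L^p(\R^n;X^N),\qquad L^q:=L^q(\R^n;\C^N).
\]
Matrices act on $X^N=\C^N\otimes X$. We pair $Y$ bilinearly with $Y^*=L^{p'}(\R^n;(X^*)^N)$, and write $T^t$ for the adjoint in this pairing. A bounded operator $S$ on $L^q$ \emph{extends to} $Y$ if $S\otimes I_X$, defined on $(L^q\cap L^p)\otimes X$, is bounded for the norm of $Y$. Extension respects sums and products.

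We treat sectors and bisectors together. Thus $S_\omega$ denotes either the closed sector $\{|\arg z|\le\omega\}$, with all angles less than $\pi$, or the union of this sector and its negative, with all angles less than $\pi/2$. Put $\Lambda_\mu:=\{\lambda\neq0:-\lambda\notin S_\mu\}$.

\begin{definition}
An operator $T$ is \emph{(bi)sectorial with angle $\omega$} if, for each $\mu>\omega$, the operators $(I+\lambda T)^{-1}$, $\lambda\in\Lambda_\mu$, exist and are uniformly bounded. It is \emph{R-(bi)sectorial} if these families are R-bounded. It has a \emph{bounded $H^\infty$ functional calculus with angle $\omega$} if it is (bi)sectorial with angle $\omega$ and, for each $\nu>\omega$,
\[
 \|f(T)\|\lesssim\|f\|_\infty,\qquad f\in H_0^\infty(S_\nu).
\]
\end{definition}

Here $H_0^\infty$ consists of the bounded holomorphic functions with power decay at $0$ and $\infty$. A (bi)sectorial operator in a reflexive space splits it as $\kernel(T)\oplus\cran{T}$.

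A family $\mathscr T$ is R-bounded if $\Exp\|\sum\varepsilon_iT_iu_i\|\lesssim\Exp\|\sum\varepsilon_iu_i\|$ for all finite choices of $T_i\in\mathscr T$ and $u_i$, where the $\varepsilon_i$ are independent random signs. R-bounds behave like norms under sums, products and integral averages. By the contraction principle, a uniformly bounded family of matrix-valued multiplication operators is R-bounded on $Y$. See \cite{hnvw} for these facts. We write
\[
 \rad{u_k}:=\sup_{F\subset\Z\text{ finite}}\Exp\Big\|\sum_{k\in F}\varepsilon_ku_k\Big\|.
\]

Fix $m>0$, and put $a:=2^m$ and $\rho(x):=(1+|x|)^{-n-m}$. A kernel $\Theta$ is \emph{regular at scale $2^k$} if
\begin{equation}\label{eq:regular}
 |\Theta(x,y)|+2^k|\nabla_{x,y}\Theta(x,y)|\lesssim 2^{-kn}\rho(2^{-k}(x-y)).
\end{equation}
Besides the Mikhlin multiplier theorem in $Y$ (see \cite{hnvw}), we use three known results.

\begin{proposition}[Bourgain {\cite[Lemma 10]{bourgain}}; see also \cite{gw}]\label{prop:bourgain}
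If $u_k\in Y$ has Fourier support in $\{|\xi|\le2^{-k}\}$, then for $z\in\R^n$,
\[
 \rad{u_k(\cdot-2^kz)}\lesssim\log(2+|z|)\rad{u_k}.
\]
\end{proposition}

\begin{proposition}[Figiel \cite{figiel}]\label{prop:figiel}
Let $S$ be bounded on $L^2(\R^n)$, and let it be given off the diagonal by a kernel with $|S(x,y)|\le C|x-y|^{-n}$ and
\[
 |S(x+h,y)-S(x,y)|+|S(x,y+h)-S(x,y)|\le C|h|^\alpha|x-y|^{-n-\alpha},\qquad |h|\le\tfrac12|x-y|,
\]
for some $\alpha>0$. Then $S$ extends to $L^p(\R^n;X)$, with a bound depending only on $\|S\|_{\bddlin(L^2)}$, $C$, $\alpha$, $n$, $p$ and $X$.
\end{proposition}

\begin{proposition}[Grau de la Herr\'an and Hofmann \cite{gh}]\label{prop:Tb}
Let $\Theta_k$, $k\in\Z$, be integral operators acting on $\C^d$-valued functions, whose kernels satisfy \eqref{eq:regular} uniformly. Let $1<q<\infty$. Suppose that for each dyadic cube $Q$, of side $2^l$, there is a $d\times d$ matrix function $b_Q$ with
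\[
 \|b_Q\|_q+\Big\|\Big(\sum_{k\le l}|\Theta_kb_Q|^2\Big)^{1/2}\Big\|_q\lesssim|Q|^{1/q},
 \qquad \Big|\frac1{|Q|}\int_Qb_Q-I\Big|\le\frac12 .
\]
Then $\sum_k\|\Theta_ku\|_2^2\lesssim\|u\|_2^2$.
\end{proposition}

This is the local $Tb$ theorem in Section~2 of the arXiv version of \cite{gh}, applied to each row of the family $\Theta_t:=\Theta_k$, $2^{k-1}<t\le2^k$.

\section{Main results}\label{sec:main}

Our constant coefficient operators are of the following kind.

\begin{assumption}\label{ass:D}
The symbol $\hat D\in C^\infty(\R^n\setminus\{0\};\bddlin(\C^N))$ is positively homogeneous of degree $m>0$, and its rank is locally constant.
\end{assumption}

Let $\mathscr S_0$ be the space of $\C^N$-valued functions with Fourier transform in $C_c^\infty(\R^n\setminus\{0\})$. The operator $D$ in $Y$ is the closure of the multiplier defined on $\mathscr S_0\otimes X$. Smooth truncation in frequency shows that $D^t$ is the operator with symbol $\hat D(-\xi)^T$. It also shows that a differential operator $D$ has its usual distributional domain.

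\subsection{Hodge-Dirac operators with variable coefficients}

\begin{definition}\label{def:HD}
Let $\Gamma$ and $\rGamma$ satisfy Assumption~\ref{ass:D} with the same $m$, and have symbols of square zero. Let $B_1,B_2\in L^\infty(\R^n;\bddlin(\C^N))$ and $\rGamma_B:=B_1\rGamma B_2$. The operator $\Pi_B:=\Gamma+\rGamma_B$, with domain $\domain(\Gamma)\cap\domain(\rGamma_B)$, is a \emph{Hodge-Dirac operator} in $Y$ if
\begin{gather}
 B_2B_1\cran{\rGamma}\subseteq\kernel(\rGamma),\tag{B1}\label{B1}\\
 \|u\|_Y\lesssim\|B_1u\|_Y\quad(u\in\range(\rGamma)),\qquad
 \|v\|_{Y^*}\lesssim\|B_2^tv\|_{Y^*}\quad(v\in\range(\rGamma^t)).\tag{B2}\label{B2}
\end{gather}
It \emph{Hodge-decomposes} $Y$ if $Y=\kernel(\Pi_B)\oplus\cran{\Gamma}\oplus\cran{\rGamma_B}$.
\end{definition}

\begin{remark}
This includes the operators of \cite{hmp2}. There $m=1$, and the symbol $\hat\Pi=\hat\Gamma+\hat\rGamma$ has locally constant rank and satisfies $\C^N=\kernel(\hat\Pi)\oplus\range(\hat\Pi)$ and $\kernel(\hat\Pi)=\kernel(\hat\Gamma)\cap\kernel(\hat\rGamma)$; see \cite[Sections 3 and 4]{hmp2}. Since $\hat\Gamma\hat\Pi=\hat\Pi\hat\rGamma$ and $\hat\rGamma\hat\Pi=\hat\Pi\hat\Gamma$, it follows that $\range(\hat\Pi)=\range(\hat\Gamma)\oplus\range(\hat\rGamma)$. The two ranks are lower semicontinuous and their sum is locally constant, so each is locally constant.
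\end{remark}

The first theorem is proved in Section~\ref{sec:fc}, and the second in Section~\ref{sec:ex}.

\begin{theorem}\label{thm:HD}
Let $X$ be a UMD space and $1<p<\infty$. Let $\Pi_B$ be a Hodge-Dirac operator which Hodge-decomposes $Y=L^p(\R^n;X^N)$. Then $\Pi_B$ has a bounded $H^\infty$ functional calculus with angle $\omega$ in $Y$ if and only if it is bisectorial with angle $\omega$ in $Y$.
\end{theorem}

\begin{theorem}\label{thm:ex}
There are a first order Hodge-Dirac operator with constant coefficients $\Gamma+\Gamma^*$ on $\R^2$, in the sense of \cite{hmp2}, and a bounded matrix function $B_1$ with bounded inverse, with the following property. For all $p$ in a neighbourhood of $2$, the operator
\[
 \Pi_B=\Gamma+B_1\Gamma^*B_1^{-1}
\]
is R-bisectorial in $L^p(\R^2;\C^N)$, but has no bounded $H^\infty$ functional calculus there, with any angle.
\end{theorem}

\begin{remark}
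(a) In Theorem~\ref{thm:ex} we have $B_2=B_1^{-1}$, so both $\Pi_B$ and $\underline\Pi_B=\Gamma^*+B_2\Gamma B_1$ satisfy \eqref{B1} and \eqref{B2}. Hence the Hodge decomposition cannot be omitted from Theorem~\ref{thm:HD}, nor from \cite[Theorem 3.13]{hmp2}.

(b) The UMD property is also necessary. For $n=1$, the operator $\Pi(u,v)=(-iv',-iu')$ is bisectorial and Hodge-decomposes $L^p(\R;X^2)$ for every Banach space $X$, and $\sgn(\Pi)$ contains the Hilbert transform. We do not decide whether UMD implies RMF.
\end{remark}

\subsection{Operators of the form $BD$}

Let $B\in L^\infty(\R^n;\bddlin(\C^N))$. We give $BD$ the domain $\domain(D)$, and $DB$ the domain $\{u:Bu\in\domain(D)\}$. We call $BD$ \emph{coercive} if $\|Du\|\lesssim\|BDu\|$ on $\domain(D)$.

Suppose that $BD$ is coercive and (bi)sectorial in $Y$. Then $\kernel(BD)=\kernel(D)$ and $\cran{BD}=B\cran{D}$, so
\begin{equation}\label{eq:split}
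 Y=\kernel(D)\oplus B\cran{D}.
\end{equation}
This defines a bounded operator $H$, the \emph{Hodge inverse}, by
\[
 Hu\in\cran{D},\qquad u-BHu\in\kernel(D).
\]

\begin{theorem}\label{thm:BD}
Let $D$ satisfy Assumption~\ref{ass:D}, let $X$ be a UMD space, and let $1<p<\infty$. The following are equivalent.
\begin{enumerate}
\item\label{it:1} In $Y$, the operator $BD$ is coercive and (bi)sectorial with angle $\omega$.
\item\label{it:2} In $Y$, the operator $BD$ is coercive, and both $BD$ and $DB$ are R-(bi)sectorial and have a bounded $H^\infty$ functional calculus with angle $\omega$.
\item\label{it:3} For some $q\in(1,\infty)$, the operator $BD$ is coercive and (bi)sectorial with angle $\omega$ in the scalar space $L^q$, and its Hodge inverse extends to $Y$.
\end{enumerate}
\end{theorem}

No spectral condition is imposed on $\hat D$. By \eqref{it:3}, the dependence of the calculus on $p$ and $X$ is carried by the single operator $H$.

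\begin{corollary}\label{cor:pert}
Suppose that these conditions hold, and let $\mu>\omega$. If $\|\tilde B-B\|_\infty$ is small enough, then $\tilde BD$ and $D\tilde B$ have a bounded $H^\infty$ functional calculus with angle $\mu$ in $Y$.
\end{corollary}

\begin{corollary}\label{cor:kato}
Let $E$ satisfy Assumption~\ref{ass:D}, with a possibly rectangular symbol. Let $A$ be a bounded matrix function with $\operatorname{Re}\int AEu\cdot\overline{Eu}\gtrsim\|Eu\|_2^2$, and put $L=E^*AE$. For $f\in L^2$, let $H_Af$ be the solution $v\in\cran{E}$ of $E^*(Av-f)=0$. If $H_A$ extends to $X$-valued $L^p$, then in that space
\[
 \domain(\sqrt L)=\domain(E),\qquad\|\sqrt Lu\|\eqsim\|Eu\|.
\]
\end{corollary}

For instance, $E$ may be $\nabla^k$ or the Riesz fractional gradient.

\section{Constant coefficients and local operators}\label{sec:const}

We identify a symbol $\sigma$ with its multiplier, and write $\sigma_k$ for the multiplier with symbol $\sigma(2^k\xi)$. Fix an even smooth function $\varphi$ with $0\le\varphi\le1$, equal to $1$ for $|\xi|\le\frac12$ and to $0$ for $|\xi|\ge1$. Put $\Phi_k:=\varphi_k$.

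By the rank assumption, the Moore--Penrose inverse $\hat D^\dagger$ is smooth away from the origin. Hence
\[
 \PP:=\hat D^\dagger\hat D,\qquad \QQ:=\hat D\hat D^\dagger,\qquad
 \Omega:=|\xi|^{-m}\hat D,\qquad\Omega^\dagger:=|\xi|^m\hat D^\dagger
\]
are Mikhlin multipliers. The first two are projections, with $\kernel(\PP)=\kernel(D)$ and $\range(\QQ)=\cran{D}$. Finally, put
\[
 \kappa:=\varphi+(1-\varphi)|\xi|^{-m},\qquad K:=I-\PP+\kappa\PP,
 \qquad\text{so that}\quad \hat DK=\kappa\hat D=\varphi\hat D+(1-\varphi)\Omega.
\]

\begin{lemma}\label{lem:Rbd}
The following families are R-bounded on $Y$.
\begin{enumerate}
\item[(a)] The family $\{\sigma_k:k\in\Z\}$, if $\sigma\in C_c^\infty(\R^n)$, or $\sigma=\varphi h$ with $h$ homogeneous of degree $m$, or $\sigma=(1-\varphi)h$ with $h$ homogeneous of degree $-m$. Here $h$ is smooth away from $0$, and the symbols may be matrix-valued. In particular, $\{K_k\}$ and $\{(\kappa\hat D)_k\}$ are R-bounded.
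\item[(b)] The family of all $S\Phi_k$, where $k\in\Z$ and $S$ is an integral operator with matrix kernel satisfying $|S(x,y)|\le2^{-kn}\rho(2^{-k}(x-y))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The indicators of the orthants $\{\xi:\xi_i>\eta_i\text{ for all }i\}$ give an R-bounded family of multipliers, since they arise from one bounded operator by modulations. A symbol $\sigma\in C_c^\infty$ is an integral of these indicators against $\partial_1\cdots\partial_n\sigma$, whose $L^1$ norm is invariant under dilation. In the other two cases, a dyadic decomposition writes $\sigma$ as a series of dilates of one function in $C_c^\infty$, with geometrically decreasing coefficients.

(b) Let $\tau_z$ denote translation by $z$. We have $S\Phi_k=\int s_z\tau_{2^kz}\Phi_k\,\rho(z)\ud z$, where the $s_z$ are matrix functions bounded by $1$. By (a) and Proposition~\ref{prop:bourgain}, the family $\{\tau_{2^kz}\Phi_k:k\in\Z\}$ has R-bound $\lesssim\log(2+|z|)$. (Repeated values of $k$ are handled by grouping the corresponding terms and inserting one new random sign for each group.) It remains to note that $\int\rho(z)\log(2+|z|)\ud z<\infty$.
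\end{proof}

\begin{definition}
An operator $S$ on $L^q$ is \emph{local at scale $2^k$} if $\|1_iS1_j\|\lesssim\rho(i-j)$ for $i,j\in\Z^n$, where $1_j$ is the indicator of $2^k(j+[0,1)^n)$.
\end{definition}

For families of operators, the constant is understood to be uniform. Bounded multiplication operators are local. So are products of local operators, since $\rho*\rho\lesssim\rho$ on $\Z^n$.

\begin{lemma}\label{lem:K}
The operator $K_k$ is a bijection from $Y$ onto $\domain(D)$, with $a^kDK_k=(\kappa\hat D)_k$ and $\|K_k^{-1}u\|\lesssim\|u\|+a^k\|Du\|$. In $L^q$, both $K_k$ and $(\kappa\hat D)_k$ are local at scale $2^k$.
\end{lemma}

\begin{proof}
By scaling, take $k=0$. The first assertions follow from
\[
 K^{-1}=I-\PP+\kappa^{-1}\varphi\PP+\big(\kappa^{-1}(1-\varphi)\hat D^\dagger\big)\hat D,
\]
since $\kappa^{-1}\varphi\PP$ and $\kappa^{-1}(1-\varphi)\hat D^\dagger$ are Mikhlin multipliers. The Mikhlin symbols $K$ and $(1-\varphi)\Omega$ are smooth at the origin, so their kernels decrease rapidly at infinity. The kernel of $\varphi\hat D$ is $O(\rho)$, by dyadic decomposition. This gives locality.
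\end{proof}

Part (a) of the next lemma is a Wiener lemma of Jaffard's type \cite{jaffard}, which we prove by Sj\"ostrand's commutator method \cite{sjostrand}. That polynomial decay of order greater than $n$ suffices for square root estimates was also used in \cite{haardt}.

\begin{lemma}\label{lem:local}
Let $A$ be local at scale $2^k$ in $L^q$.
\begin{enumerate}
\item[(a)] If $A$ is invertible, then $A^{-1}$ is local at scale $2^k$, with a constant controlled by that of $A$ and by $\|A^{-1}\|$.
\item[(b)] For fixed $i,j\ge0$, the kernel of $\Phi_{k-i}A\Phi_{k-j}$ is regular at scale $2^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $k=0$. In (b), the kernel is obtained by testing $A$ against translates of two Schwartz functions. The bounds follow on splitting both functions over unit cubes.

For (a), write $A=\sum_{d\in\Z^n}A_d$, where $A_d=\sum_j1_{j+d}A1_j$ has norm $\lesssim\rho(d)$. Let $\theta$ be a Lipschitz function with values in $[0,1]$, equal to $1$ on $[0,1]^n$ and to $0$ outside $[-1,2]^n$. For a large integer $L$ and $\alpha\in\Z^n$, put $\theta_\alpha:=\sum_j\theta(j/L-\alpha)1_j$, and let $\chi_\alpha$ be the indicator of $L(\alpha+[0,1)^n)$. Then
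\[
 \|[A,\theta_\alpha]\|\lesssim\sum_d\rho(d)\min(1,|d|/L)\longrightarrow0\qquad(L\to\infty).
\]
If $|\alpha-\beta|_\infty\ge4$, then $[A,\theta_\alpha]\chi_\beta=-\theta_\alpha A\chi_\beta$. This involves only $O(L^n)$ diagonals $A_d$, all with $|d|\gtrsim L|\alpha-\beta|$, so its norm is $\lesssim L^{-m}\rho(\alpha-\beta)$. Altogether,
\[
 \|[A,\theta_\alpha]\chi_\beta\|\le\epsilon_L\,\rho(\alpha-\beta),\qquad\epsilon_L\to0 .
\]
Now let $f=\chi_\gamma f$, $u=A^{-1}f$ and $x_\alpha=\|\chi_\alpha u\|$. Since $x_\alpha\le\|A^{-1}\|\|A\theta_\alpha u\|$, we have
\[
 x_\alpha\le C\rho(\alpha-\gamma)\|f\|+C\epsilon_L(\rho*x)_\alpha .
\]
The sequence $x$ is bounded and $\rho*\rho\lesssim\rho$. For a sufficiently large fixed $L$, iteration therefore gives $x_\alpha\lesssim\rho(\alpha-\gamma)\|f\|$, which implies the claim.
\end{proof}

\section{Hodge decompositions and resolvents}\label{sec:res}

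In this section and the next, we assume condition \eqref{it:3} of Theorem~\ref{thm:BD}. The Hodge inverse satisfies
\begin{equation}\label{eq:H}
 H=\QQ H\PP,\qquad\PP BH=\PP,\qquad HB\QQ=\QQ
\end{equation}
in $L^q$, and hence in $Y$ by density. Conversely, these identities for a bounded operator $H$ imply coercivity and \eqref{eq:split}, and identify $H$ as the Hodge inverse. Thus $BD$ is coercive in $Y$. Also $\range(DB)=\range(D)$, because $Du=DBHu$ for $u\in\domain(D)$.

\begin{proposition}\label{prop:res}
Let $\mu>\omega$. The operators
\[
 (I+\lambda BD)^{-1},\qquad\lambda D(I+\lambda BD)^{-1},\qquad(I+\lambda DB)^{-1},\qquad\lambda\in\Lambda_\mu,
\]
exist and are R-bounded both in $L^q$ and in $Y$. Those in $Y$ are the extensions of those in $L^q$. In $L^q$, they are local at scale $2^k$ when $a^k\le|\lambda|<a^{k+1}$.
\end{proposition}

\begin{proof}
Write $\lambda=\zeta a^k$ with $1\le|\zeta|<a$, and put
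\[
 A_\lambda:=(I+\lambda BD)K_k=K_k+\zeta B(\kappa\hat D)_k .
\]
By coercivity and Lemma~\ref{lem:K}, the $A_\lambda$ have uniformly bounded inverses in $L^q$. By Lemma~\ref{lem:local}, $A_\lambda^{-1}$ is local at scale $2^k$. We claim that these inverses extend to an R-bounded family on $Y$.

For an integer $J\ge1$, split $A_\lambda=G_\lambda+Z_\lambda$, where
\begin{align*}
 G_\lambda&:=(I-\PP+\zeta B\Omega)+a^{-J}\big((1-\varphi)|\xi|^{-m}\PP\big)_{k-J},\\
 Z_\lambda&:=Z^1_k+\zeta BZ^2_k,\qquad
 Z^1_k:=\Phi_{k-J}\kappa_k\PP,\qquad Z^2_k:=(\varphi\hat D)_k-\Phi_k\Omega .
\end{align*}
By \eqref{eq:H},
\[
 (I-\PP+\zeta B\Omega)^{-1}=I-BH+\zeta^{-1}\Omega^\dagger H ,
\]
which is an R-bounded family in both spaces. By Lemma~\ref{lem:Rbd}(a), the second term of $G_\lambda$ has R-bound $\lesssim a^{-J}$ in both spaces. Fix $J$ large. A Neumann series then shows that $G_\lambda$ is invertible in $L^q$, and that the inverses extend to an R-bounded family on $Y$.

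In $L^q$ we have
\[
 A_\lambda^{-1}=G_\lambda^{-1}-G_\lambda^{-1}Z_\lambda G_\lambda^{-1}
 +G_\lambda^{-1}\,Z_\lambda A_\lambda^{-1}Z_\lambda\,G_\lambda^{-1}.
\]
The families $Z^i_k$ are R-bounded on $Y$. With $\Phi:=\Phi_{k-J-1}$ they satisfy $Z_k^i=\Phi Z_k^i=Z_k^i\Phi$, so
\[
 Z_\lambda A_\lambda^{-1}Z_\lambda
 =Z_\lambda\big[(\Phi A_\lambda^{-1}\Phi)\Phi Z_k^1+\zeta(\Phi A_\lambda^{-1}B\Phi)\Phi Z^2_k\big].
\]
This extends to an R-bounded family on $Y$, by Lemmas~\ref{lem:local}(b) and \ref{lem:Rbd}(b). The claim follows.

By density, the extension of $A_\lambda^{-1}$ inverts $A_\lambda$ in $Y$. Hence $I+\lambda BD$ maps $\domain(D)$ bijectively onto $Y$, and
\[
 (I+\lambda BD)^{-1}=K_kA_\lambda^{-1},\qquad
 \lambda D(I+\lambda BD)^{-1}=\zeta(\kappa\hat D)_kA_\lambda^{-1}.
\]
A direct verification gives $(I+\lambda DB)^{-1}=I-\lambda D(I+\lambda BD)^{-1}B$. These formulae prove all the assertions, those on R-boundedness in $L^q$ being the case $Y=L^q$.
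\end{proof}

\begin{lemma}\label{lem:dual}
The operator $B^tD^t$ satisfies condition \eqref{it:3} of Theorem~\ref{thm:BD}, with $L^{q'}$ and $Y^*$ in place of $L^q$ and $Y$. Its Hodge inverse is $H^t$.
\end{lemma}

\begin{proof}
The projections $\PP,\QQ$ associated with $D^t$ are $\QQ^t,\PP^t$. Transposing \eqref{eq:H} thus gives the same identities for $D^t$, $B^t$ and $H^t$. In particular $B^tD^t$ is coercive, hence closed. Its adjoint is $DB$, which is (bi)sectorial in $L^q$ by Proposition~\ref{prop:res}. Finally, $H^t$ extends to $Y^*$ by duality.
\end{proof}

\section{Quadratic estimates}\label{sec:quad}

Let $\lambda_0=1$ in the sectorial case and $\lambda_0=i$ in the bisectorial case. Put $T:=\lambda_0DB$. Its spectrum lies in $\lambda_0S_\omega$, and $\cran{T}=\cran{D}$. We write
\[
 r_k:=(I+a^kT)^{-1},\qquad\psi(z):=\frac z{(1+z)^3},\qquad \Psi_k:=\psi(a^kT)=(I-r_k)r_k^2 .
\]
The goal of this section is the following estimate.

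\begin{theorem}\label{thm:quad}
For $u\in\cran{D}\subseteq Y$, we have $\rad{\Psi_ku}\lesssim\|u\|_Y$.
\end{theorem}

We begin with a standard comparison, as in \cite[Section 7]{hmp2}. Fix $\nu>\omega$, and put
\[
 \theta(z):=1-\big(1-(1+z)^{-3}\big)^2,\qquad\tilde\psi(z):=\frac{\theta(z)-\theta(az)}{\psi(z)}.
\]
Then $\tilde\psi\in H_0^\infty(\lambda_0S_\nu)$. On $\cran{T}$, the operators $r_k$ tend strongly to $I$ as $k\to-\infty$, and to $0$ as $k\to\infty$. Telescoping gives
\begin{equation}\label{eq:calderon}
 u=\sum_k\tilde\psi(a^kT)\Psi_ku,\qquad u\in\cran{T}.
\end{equation}

\begin{lemma}\label{lem:schur}
Let $g\in H_0^\infty(\lambda_0S_\nu)$. If $f=1$ or $f\in H_0^\infty(\lambda_0S_\nu)$, then
\[
 \rad{g(a^kT)f(T)u}\lesssim_g\|f\|_\infty\rad{\Psi_ku},\qquad u\in\cran{T}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:calderon}, we have $g(a^kT)f(T)u=\sum_l\big[g(a^kT)f(T)\tilde\psi(a^{k+l}T)\big]\Psi_{k+l}u$. The bracket is a Cauchy integral of the R-bounded resolvents. For some $\epsilon>0$, the weight in this integral has total mass
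\[
 \lesssim\|f\|_\infty\int|g(a^kz)\tilde\psi(a^{k+l}z)|\frac{|\mathrm dz|}{|z|}\lesssim\|f\|_\infty a^{-\epsilon|l|}.
\]
It remains to sum over $l$.
\end{proof}

The next lemma is the analogue of the high frequency estimate in \cite{akm,hmp2}.

\begin{lemma}\label{lem:high}
In both $Y$ and $L^q$, we have $\rad{\Psi_k(I-\Phi_k)u}\lesssim\|u\|$ for $u\in\cran{D}$.
\end{lemma}

\begin{proof}
We have $(I-\Phi_k)u=a^kDh_k$, where $h_k:=((1-\varphi)\hat D^\dagger)_ku$. The finite sums $\sum\pm((1-\varphi)\hat D^\dagger)(2^k\xi)$ satisfy Mikhlin's conditions uniformly, so $\rad{h_k}\lesssim\|u\|$. Moreover,
\[
 \Psi_ka^kDh_k=(I-r_k)r_k\cdot a^kD(I+\lambda_0a^kBD)^{-1}h_k ,
\]
and the operators applied to $h_k$ are R-bounded by Proposition~\ref{prop:res}.
\end{proof}

We turn to the low frequencies, smoothing the output as well as the input.

\begin{lemma}\label{lem:low}
Fix $J\ge0$, and put $U_k:=\Phi_{k-J}B\Psi_k\Phi_k$. Then $\rad{U_ku}\lesssim_J\|u\|_Y$ for $u\in\cran{D}\subseteq Y$.
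\end{lemma}

\begin{proof}
Let $W\subseteq\C^N$ be the span of the spaces $\range(\hat D(\xi))$, $\xi\ne0$. Functions in $\cran{D}$ take values in $W\otimes X$. We therefore restrict $U_k$ to $W$-valued functions, and identify $W$ with $\C^d$ by an orthonormal basis $w_1,\dots,w_d$. By Proposition~\ref{prop:res} and Lemma~\ref{lem:local}(b), the kernel of $U_k$ is regular at scale $2^k$. We first verify the hypotheses of Proposition~\ref{prop:Tb}, working in $L^q$ with test functions modelled on those of \cite{AHLMT,akm}.

The map $h\mapsto\int_{[0,1]^n}Dh$ sends $\mathscr S_0$ onto $W$. Indeed, suppose that $e\in W$ is orthogonal to its image. Then $\hat D(\xi)^*e=0$ wherever the Fourier transform of $1_{[0,1]^n}$ is non-zero, and hence for all $\xi\ne0$. So $e=0$.

Choose $g_i\in D\mathscr S_0$ with $\int_{[0,1]^n}g_i=w_i$. Given a dyadic cube $Q=x_Q+2^l[0,1)^n$, an index $i$, and an even integer $L>0$, put
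\[
 g:=g_i(2^{-l}(\cdot-x_Q)),\qquad b:=r_{l-L}\,g .
\]
Then $g,b\in\range(D)$, the mean of $g$ over $Q$ is $w_i$, and $\|g\|_q+\|b\|_q\lesssim|Q|^{1/q}$ uniformly in $L$. Let $j=l-L/2$. Since $b-g=-\lambda_0a^{l-L}DBb$,
\[
 \|\Phi_j(b-g)\|_q=a^{-L/2}\|(\varphi\hat D)_jBb\|_q\lesssim a^{-L/2}|Q|^{1/q}.
\]
Consequently,
\[
 \Big|\int_Q(b-g)\Big|\le\|1_Q-\Phi_j1_Q\|_{q'}\|b-g\|_q+|Q|^{1/q'}\|\Phi_j(b-g)\|_q=o(1)|Q|
\]
as $L\to\infty$, uniformly in $Q$ by scaling. Fix $L$ so large that the matrix $b_Q$, whose columns are the $d$ functions $b$, has mean within $\frac12$ of the identity.

Next, write
\[
 U_kb=\Phi_{k-J}B\Psi_kb-\Phi_{k-J}B\Psi_k(I-\Phi_k)b .
\]
The first term has norm $\lesssim a^k\|Tb\|_q\lesssim a^{k-l+L}|Q|^{1/q}$, which is summable over $k\le l$. The square function of the second has norm $\lesssim|Q|^{1/q}$, by Lemmas~\ref{lem:high} and \ref{lem:Rbd}(a) and Khintchine's inequality. Proposition~\ref{prop:Tb} now gives
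\[
 \sum_k\|U_ku\|_2^2\lesssim\|u\|_2^2,\qquad u\in L^2(\R^n;W).
\]

To pass to $Y$, put $e_k(x):=\exp(i2^{J+1-k}x_1)$. The function $e_kU_ku$ has Fourier support in $\{2^{J-k}\le|\xi|\le3\cdot2^{J-k}\}$, and these annuli have bounded overlap. Hence the finite sums $\sum\pm e_kU_k$ are uniformly bounded on $L^2$.

The kernel of $e_kU_k$ is still regular at scale $2^k$. The kernels of the finite sums therefore satisfy the conditions of Proposition~\ref{prop:figiel} uniformly, for any fixed $0<\alpha<\min(m,1)$. So these sums are uniformly bounded on $L^p(\R^n;W\otimes X)$. Average over the signs, and remove the factors $e_k$ by the contraction principle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
By density, we may assume that $u\in\domain(T)\cap\range(T)$. Then $y_k:=\Psi_ku$ satisfies $\sum_k\|y_k\|<\infty$, so $\rad{y_k}$ is finite. Since $y_k\in\cran{D}\cap\domain(T)$, the identities \eqref{eq:H} give
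\[
 y_k=H\PP By_k
 =H\Phi_{k-J}By_k+a^{-J}H\big((1-\varphi)\hat D^\dagger\big)_{k-J}\,a^kDBy_k .
\]
Now $a^kTy_k=g(a^kT)u$, where $g(z)=z^2(1+z)^{-3}$. Lemmas~\ref{lem:Rbd}(a) and \ref{lem:schur} thus yield
\[
 \rad{y_k}\le C\rad{\Phi_{k-J}B\Psi_ku}+Ca^{-J}\rad{y_k},
\]
with $C$ independent of $J$. Fix $J$ with $Ca^{-J}\le\frac12$, and absorb the last term. Finally,
\[
 \Phi_{k-J}B\Psi_ku=U_ku+\Phi_{k-J}B\Psi_k(I-\Phi_k)u,
\]
and these two terms are estimated by Lemmas~\ref{lem:low} and \ref{lem:high}.
\end{proof}

\section{Functional calculus}\label{sec:fc}

\begin{proof}[Proof of Theorem~\ref{thm:BD}]
Clearly \eqref{it:2} implies \eqref{it:1}. Assume \eqref{it:1}. The operators $B$ and $D$ commute with every bounded operator on $X$, and hence so do the resolvents and the Hodge inverse. Applying this to rank one operators on $X$, we see that they are extensions of the corresponding operators in the scalar space $L^p$. So \eqref{it:3} holds with $q=p$.

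Assume \eqref{it:3}. Coercivity and R-(bi)sectoriality were proved in Section~\ref{sec:res}. By Lemma~\ref{lem:dual}, Theorem~\ref{thm:quad} also applies to $\lambda_0D^tB^t$ in $Y^*$. The splitting $Y^*=\kernel(D^t)\oplus B^t\cran{D^t}$ gives
\[
 \Psi_k^tv=\psi(\lambda_0a^kB^tD^t)v=B^t\psi(\lambda_0a^kD^tB^t)H^tv,
 \qquad\text{so}\qquad\rad{\Psi_k^tv}\lesssim\|v\|_{Y^*}.
\]
Let $f\in H_0^\infty(\lambda_0S_\nu)$, $u\in\cran{T}$ and $v\in Y^*$. By \eqref{eq:calderon}, Lemma~\ref{lem:schur} and Theorem~\ref{thm:quad},
\[
 |\pair{f(T)u}{v}|=\Big|\sum_k\pair{\tilde\psi(a^kT)f(T)u}{\Psi_k^tv}\Big|
 \lesssim\rad{\tilde\psi(a^kT)f(T)u}\rad{\Psi_k^tv}\lesssim\|f\|_\infty\|u\|\|v\|.
\]
Since $f(T)$ vanishes on $\kernel(T)$, the operator $DB$ has a bounded $H^\infty$ calculus with angle $\omega$. So does $BD$, because $f(BD)=Bf(DB)H$ for $f\in H_0^\infty(S_\nu)$, by \eqref{eq:split}.
\end{proof}

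\begin{proof}[Proof of Theorem~\ref{thm:HD}]
Suppose that $\Pi_B$ is bisectorial. We use the block matrix reduction of \cite{aam} and \cite[Section 9]{hmp2}. On $Y^2$, put
\[
 D(v,w):=(\Gamma w,\rGamma v),\qquad B(v,w):=(B_2v,B_1w).
\]
Then $D$ satisfies Assumption~\ref{ass:D}, and
\[
 \kernel(D)=\kernel(\rGamma)\times\kernel(\Gamma),\qquad \cran{D}=\cran{\Gamma}\times\cran{\rGamma}.
\]

Let $\beta:Y\to Y/\kernel(\rGamma)$ be the map induced by $B_2$. Its adjoint is the restriction of $B_2^t$ to $\cran{\rGamma^t}$, so $\beta$ is surjective by \eqref{B2}. Since $B_1$ is bounded below on $\cran{\rGamma}$, it follows that $\cran{\rGamma_B}=B_1\cran{\rGamma}$ and $\kernel(\rGamma_B)=\kernel(\beta)$.

The Hodge decomposition implies that $\kernel(\Pi_B)=\kernel(\Gamma)\cap\kernel(\rGamma_B)$. By the nilpotence of $\Gamma$ and \eqref{B1}, it then gives
\[
 Y=\kernel(\Gamma)\oplus B_1\cran{\rGamma},\qquad Y=\kernel(\beta)\oplus\cran{\Gamma}.
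\]
Thus $B_1$ induces an isomorphism from $\cran{\rGamma}$ onto $Y/\kernel(\Gamma)$, and $B_2$ induces one from $\cran{\Gamma}$ onto $Y/\kernel(\rGamma)$. In other words, $BD$ is coercive and $Y^2=\kernel(D)\oplus B\cran{D}$.

The map $\iota(v,w):=v+B_1w$ is an isomorphism from $\cran{D}$ onto $\cran{\Gamma}\oplus\cran{\rGamma_B}$. We have $v\in\kernel(\Gamma)$ and $B_1w\in\kernel(\rGamma_B)$. Hence $\iota(v,w)\in\domain(\Pi_B)$ if and only if $(v,w)\in\domain(DB)$, and in that case
\[
 \Pi_B\iota(v,w)=\Gamma B_1w+B_1\rGamma B_2v=\iota DB(v,w).
\]
So each of $\Pi_B$ and $BD$ is the direct sum of a zero operator and an operator similar to the part of $DB$ in $\cran{D}$. Therefore $BD$ is bisectorial with angle $\omega$. It has a bounded $H^\infty$ calculus with this angle by Theorem~\ref{thm:BD}, and then so does $\Pi_B$. The converse is part of the definition.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pert}]
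Coercivity survives small perturbations. For $\lambda\in\Lambda_\mu$,
\[
 I+\lambda\tilde BD=\big[I+(\tilde B-B)\lambda D(I+\lambda BD)^{-1}\big](I+\lambda BD).
\]
So $\tilde BD$ is (bi)sectorial with angle $\mu$ when $\|\tilde B-B\|_\infty$ is small, and Theorem~\ref{thm:BD} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kato}]
Take $D(u,v)=(E^*v,Eu)$ and $B=\diag(I,A)$. In $L^2$, the operator $D$ is self-adjoint and $B$ is strictly accretive on $\range(D)$. Hence $BD$ is coercive and bisectorial there; see \cite{aam}. Its Hodge inverse is $\diag(\hat E^\dagger\hat E,H_A)$, which extends by assumption. By Theorem~\ref{thm:BD}, $\sgn(DB)$ is bounded on $X$-valued $L^p$. Thus $\sqrt{(DB)^2}$ and $DB$ have the same domain and comparable norms. Apply this to $(u,0)$, noting that $(DB)^2=\diag(L,EE^*A)$ and $DB(u,0)=(0,Eu)$.
\end{proof}

\section{A bisectorial operator without bounded functional calculus}\label{sec:ex}

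We now prove Theorem~\ref{thm:ex}. In this section $n=2$, the pairing $\pair{\cdot}{\cdot}$ is sesquilinear, and
\[
 D:=\begin{pmatrix}0&-\Div\\ \nabla&0\end{pmatrix}
\]
acts on functions with values in $\C^M\oplus(\C^M\otimes\C^2)$, where $M=17$. It is self-adjoint in $L^2$, and R-bisectorial in every $L^p$ by \cite[Theorem 3.2]{hmp2}. Let $\sigma$ and $\sigma'$ be the projections onto the first and second summands. They preserve $\domain(D)$, and $\sigma D=D\sigma'$ and $D\sigma=\sigma'D$.

We first construct a matrix function $C$ such that $CD$ is bisectorial and has a lattice of compactly supported eigenfunctions with prescribed small eigenvalues. We then couple two copies of these eigenfunctions through a singular integral.

\subsection{Compactly supported eigenfunctions}

Let $\disc$ be the open unit disc, and let $r(x)=1-|x|^2$. We need a Lipschitz map $\phi:\R^2\to\R^M$ which vanishes outside $\disc$, is smooth in $\disc$, and satisfies
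\begin{equation}\label{eq:phi}
 |\nabla\phi(x)\xi|\ge|\xi|,\qquad|\nabla^2\phi(x)|\lesssim1/r(x)\qquad(x\in\disc,\ \xi\in\C^2).
\end{equation}
Take a real $\chi\in C_c^\infty((\frac14,4))$ equal to $1$ near $[\frac12,1]$. Sixteen of the components of $\phi$ are
\[
 \sum_{k\ge0,\ k\equiv s\ (\mathrm{mod}\ 4)}2^{-k}\chi(2^kr(x))\,\tau(2^kx_l),
 \qquad s\in\{0,1,2,3\},\quad l\in\{1,2\},\quad\tau\in\{\cos,\sin\}.
\]
The terms of each sum have disjoint supports, which gives the upper bounds. Near a point where $2^kr\in[\frac12,1]$, four of the components equal $2^{-k}\tau(2^kx_l)$, which gives the lower bound. The remaining component, listed first, is a real function in $C_c^\infty(\disc)$ equal to $x_1$ for $|x|\le\frac12$.

Let $\eta\in C_c^\infty(\{|x|<\frac12\})$ be real and radial, with integral $1$. Let $F$ be the $M\times2$ matrix function whose only non-zero entry is $F_{11}=\eta$. For $j\in\Z^2$, put
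\[
 \disc_j:=\disc+2j,\qquad z_j:=(\phi,F)(\cdot-2j),\qquad y_j:=Dz_j=(-\Div F,\nabla\phi)(\cdot-2j).
\]
These functions are real and bounded, and vanish almost everywhere outside $\disc_j$. We have $|y_j|\ge1$ on $\disc_j$, and
\[
 \pair{z_j}{y_j}=2\int F\cdot\nabla\phi=2 .
\]
For $x\in\disc_j$, let $\varpi(x)$ be the orthogonal projection onto the line spanned by $y_j(x)$. Put $\varpi=0$ outside the discs.

\begin{lemma}\label{lem:rigid}
If $g\in\range(D)\subseteq L^2$ and $\pair{g}{z_j}=0$ for all $j$, then $\|g\|_2\lesssim\|(I-\varpi)g\|_2$.
\end{lemma}

\begin{proof}
It suffices to work on one disc, say $\disc$, where all norms below are taken. Write $g=\alpha y_0+e$, with a scalar function $\alpha$ and $e=(I-\varpi)g$. The function $\sigma'g=\alpha\nabla\phi+\sigma'e$ is a gradient. Taking the curl of each row gives
\[
 \nabla\phi\,(-\partial_2\alpha,\partial_1\alpha)^T=-\operatorname{curl}(\sigma'e)
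\]
in the sense of distributions. By \eqref{eq:phi}, the matrix $\nabla\phi$ has a smooth left inverse $G$ with $|G|+r|\nabla G|\lesssim1$. By Hardy's inequality, multiplication by $G^T$ is bounded on $H_0^1(\disc)$. Hence $\|\nabla\alpha\|_{H^{-1}}\lesssim\|e\|_2$.

Ne\v cas' inequality \cite{necas} states that $\|\alpha-\alpha_0\|_2\lesssim\|\nabla\alpha\|_{H^{-1}}$, where $\alpha_0$ is the mean of $\alpha$. Thus $\|g-\alpha_0y_0\|_2\lesssim\|e\|_2$. Pairing with $z_0$ gives $|\alpha_0|\lesssim\|e\|_2$, and the lemma follows.
\end{proof}

Given numbers $0<\delta_j\le\delta_*\le1$, define $C:=I$ outside the discs, and
\[
 C:=I-\varpi+\delta_j\Big(\frac{z_jy_j^T+y_jz_j^T}{|y_j|^2}-\frac{z_j\cdot y_j}{|y_j|^4}\,y_jy_j^T\Big)\qquad\text{on }\disc_j .
\]
Then $C$ is bounded, real and symmetric, and
\begin{equation}\label{eq:eigen}
 CDz_j=Cy_j=\delta_jz_j .
\end{equation}

\begin{lemma}\label{lem:CD}
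There are $\delta_*,\epsilon_*>0$ such that, for every choice of the $\delta_j$, the operators $CD$ and $DC$ are R-bisectorial in $L^p$ whenever $|\frac1p-\frac12|<\epsilon_*$.
\end{lemma}

\begin{proof}
By a Neumann series, it suffices to R-bound the resolvents at $\lambda=it$, for real $t\ne0$. The operator $Eu:=\frac12\sum_j\pair{u}{y_j}z_j$ is a bounded projection on every $L^p$, with range in $\domain(D)$. By \eqref{eq:eigen}, we have $\pair{CDu}{y_j}=\delta_j\pair{u}{y_j}$, so $E$ commutes with $CD$. On $\range(E)$, the operator $CD$ is diagonal with eigenvalues $\delta_j$.

First let $p=2$, and let $u\in\domain(D)\cap\kernel(E)$. Then $\pair{Du}{z_j}=0$ for all $j$. If $\delta_*$ is small, Lemma~\ref{lem:rigid} gives
\[
 \pair{CDu}{Du}\ge\|(I-\varpi)Du\|_2^2-O(\delta_*)\|Du\|_2^2\gtrsim\|Du\|_2^2 .
\]
Pair $f=(I+itCD)u$ with $Du$ and take imaginary parts. This gives $|t|\|Du\|_2\lesssim\|f\|_2$, and hence
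\begin{equation}\label{eq:apriori}
 \|u\|_2+|t|\|Du\|_2\lesssim\|(I+itCD)u\|_2,\qquad u\in\domain(D)\cap\kernel(E).
\end{equation}
Combining this with the diagonal part, we see that $I+itCD$ is injective on $\domain(D)$ and has closed range. If $v$ is orthogonal to this range, then $Cv\in\domain(D)$ and $v=itDCv$. So $(I-itCD)Cv=0$, whence $Cv=0$ and $v=0$. Thus $I+itCD$ is bijective in $L^2$.

For other $p$, we use \v Sne\u\i berg's theorem as in \cite{as}. Put
\[
 \tilde C:=C(I-E^*)+\tfrac12\sum_j\pair{\cdot}{z_j}z_j,\qquad\text{so that}\qquad\tilde CD=CD(I-E)+E .
\]
The operator $\tilde C$ is bounded on every $L^p$. Hence the operators
\[
 N_t:=(I+it\tilde CD)(I+itD)^{-1}=\tilde C+(I-\tilde C)(I+itD)^{-1}
\]
are R-bounded on every $L^p$. On $L^2$ they have uniformly bounded inverses, by \eqref{eq:apriori} and because $\|DEu\|_2\lesssim\|Eu\|_2$.

By \v Sne\u\i berg's theorem (see \cite[Section 4]{as}), an operator which is bounded on a complex interpolation scale and invertible at an interior point is invertible nearby. The size of the neighbourhood and the bound on the inverses depend only on the given point and norms. Apply this to $\diag(N_{t_1},\dots,N_{t_K})$ on $L^p(\ell^2_K)$. We find that $\{N_t^{-1}\}$, and therefore $\{(I+it\tilde CD)^{-1}\}$, is R-bounded on $L^p$ for $p$ near $2$. The same then holds for
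\[
 (I+itCD)^{-1}=(I+it\tilde CD)^{-1}(I-E)+\Big(\sum_j\frac{1_{\disc_j}}{1+it\delta_j}\Big)E .
\]
The assertion for $DC=(CD)^*$ follows by duality.
\end{proof}

\subsection{The Hodge-Dirac operator}

We fix $p$ as in Lemma~\ref{lem:CD} and work on six copies of the space, with elements $\mathbf u=(u_1,u_2,v_1,v_2,w_1,w_2)$. Put
\[
 \Gamma\mathbf u:=(0,Du_1,0,Dv_1,0,Dw_1),\qquad\text{so that}\qquad\Gamma^*\mathbf u=(Du_2,0,Dv_2,0,Dw_2,0).
\]
The symbol of $\Gamma+\Gamma^*$ is Hermitian, and its non-zero eigenvalues are $\pm|\xi|$. Its kernel is the intersection of those of $\hat\Gamma$ and $\hat\Gamma^*$. So the conditions of \cite[Definition 3.4]{hmp2} hold.

Define two bounded multiplication operators, with bounded inverses, by
\begin{align*}
 U_1^{-1}\mathbf u&:=(u_1-\tfrac12Cu_2,\ u_2,\ v_1,\ v_2-\sigma u_2,\ w_1-\tfrac12Cw_2,\ w_2),\\
 U_2^{-1}\mathbf u&:=(-u_2,\ u_1+\tfrac12Cu_2,\ v_1,\ v_2,\ -w_2,\ w_1+\tfrac12Cw_2+\sigma v_2).
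\end{align*}
With $B_1:=U_1^{-1}U_2$, the operator $\Pi_B=\Gamma+B_1\Gamma^*B_1^{-1}$ is similar to
\[
 T:=U_1\Pi_BU_1^{-1}=U_1\Gamma U_1^{-1}+U_2\Gamma^*U_2^{-1}.
\]
To compute $T$, write
\[
 f_\pm=D(u_1\pm\tfrac12Cu_2),\qquad g_-=D(w_1-\tfrac12Cw_2),\qquad g_+=D(w_1+\tfrac12Cw_2+\sigma v_2).
\]
Then
\begin{align*}
 U_1\Gamma U_1^{-1}\mathbf u&=(\tfrac12Cf_-,\ f_-,\ 0,\ Dv_1+\sigma f_-,\ \tfrac12Cg_-,\ g_-),\\
 U_2\Gamma^*U_2^{-1}\mathbf u&=(\tfrac12Cf_+,\ -f_+,\ Dv_2,\ 0,\ \tfrac12Cg_+,\ -g_+).
\end{align*}
The intersection of the two domains is given by $u_1,Cu_2,v_1,v_2,w_1,Cw_2\in\domain(D)$. Thus, on the domain $\domain(T_0)\times\domain(T_1)\times\domain(T_0)$,
\[
 T=\begin{pmatrix}T_0&0&0\\V&T_1&0\\0&V'&T_0\end{pmatrix},\qquad
 T_0=\begin{pmatrix}CD&0\\0&-DC\end{pmatrix},\qquad
 T_1=\begin{pmatrix}0&D\\D&0\end{pmatrix},
\]
where
\[
 Vu=\big(0,\ D\sigma'(u_1-\tfrac12Cu_2)\big),\qquad V'v=\big(\tfrac12C\sigma'Dv_2,\ -\sigma'Dv_2\big).
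\]

Let $R_0=(I+itT_0)^{-1}$ and
\[
 R_1=(I+itT_1)^{-1}=(I+t^2D^2)^{-1}\begin{pmatrix}I&-itD\\-itD&I\end{pmatrix}.
\]
Then $I+itT$ is invertible. Its inverse has the diagonal entries $R_0,R_1,R_0$, and the entries
\[
 -itR_1VR_0,\qquad-itR_0V'R_1,\qquad-t^2R_0V'R_1VR_0
\]
below the diagonal. These are products of $R_0$, fixed multiplication operators, and matrices whose entries are multiples of $tD(I+t^2D^2)^{-1}$ or $t^2D^2(I+t^2D^2)^{-1}$. Hence $T$ is R-bisectorial in $L^p$, whatever the choice of the $\delta_j$.

\subsection{Failure of the functional calculus}

The entry of $(I+itT)^{-1}$ which maps $u_1$ to $w_2$ is
\[
 (I-itDC)^{-1}\,\sigma'\,t^2D^2(I+t^2D^2)^{-1}\,\sigma'\,(I+itCD)^{-1}.
\]
Let $\mathbf u_k$ have $z_k$ as its component $u_1$, and let $\mathbf w_j$ have $z_j$ as its component $w_2$, all other components being zero. By \eqref{eq:eigen},
\begin{equation}\label{eq:corner}
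 \pair{(I+itT)^{-1}\mathbf u_k}{\mathbf w_j}=\frac{W_{jk}(t)}{(1-it\delta_j)(1+it\delta_k)},
 \qquad W_{jk}(t):=\pair{t^2D^2(I+t^2D^2)^{-1}\sigma'z_k}{\sigma'z_j}.
\end{equation}
The functions $W_{jk}(t)$ are bounded, even in $t$, symmetric in $j$ and $k$, and independent of the $\delta_j$. As $t\to\infty$, they converge to
\[
 W_{jk}:=\pair{\partial_1^2\Delta^{-1}\eta(\cdot-2k)}{\eta(\cdot-2j)}
 =\frac{d_2^2-d_1^2}{8\pi|d|^4},\qquad d=j-k\ne0 .
\]
The last equality holds by the mean value property of the harmonic function $\partial_1^2\log|x|$.

The functions $f_R(z):=\frac2\pi\int_{1/R}^Rz(1+t^2z^2)^{-1}\ud t$ belong to $H_0^\infty$ of each bisector, and are bounded there uniformly in $R$. From \eqref{eq:corner},
\[
 m_{jk}:=\lim_{R\to\infty}\pair{f_R(T)\mathbf u_k}{\mathbf w_j}
 =\frac2\pi\int_0^\infty\frac{(\delta_k-\delta_j)W_{jk}(t)}{(1+t^2\delta_j^2)(1+t^2\delta_k^2)}\ud t .
\]
If $T$ had a bounded $H^\infty$ calculus in $L^p$, the matrix $(m_{jk})$ would be bounded on $\ell^p(\Z^2)$. Being antisymmetric, it would also be bounded on $\ell^{p'}$, and hence on $\ell^2$. We shall choose the $\delta_j$ so that this fails.

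\begin{lemma}\label{lem:order}
Let $S=\{0,\dots,4^L-1\}^2$. There is an injective map $\nu:S\to\{1,2,\dots\}$ such that the matrix $\big(\sgn(\nu(j)-\nu(k))W_{jk}\big)_{j,k\in S}$ has norm at least $c\sqrt L$ on $\ell^2(S)$. Here $c>0$ is an absolute constant.
\end{lemma}

\begin{proof}
Each $4$-adic square $Q\subseteq S$ of side $4s\ge4$ has sixteen children of side $s$. Let $Q^-$ and $Q^+$ be the lower left and lower right ones. List these two first, in an order decided by a random sign $\varepsilon_Q$, and then list the other children in a fixed order. The signs are independent. Applied recursively, this orders $S$; let $\nu$ be the corresponding enumeration.

If $j\in Q^-$ and $k\in Q^+$, then $d=j-k$ satisfies $2s\le|d_1|\le4s$ and $|d_2|\le s$. Hence $W_{jk}\le-c_0s^{-2}$, and so $|\sum_{k\in Q^+}W_{jk}|\ge c_0$.

Now consider $G(j):=\sum_{k\in S}\sgn(\nu(j)-\nu(k))W_{jk}$. It is a constant plus a linear combination of the $\varepsilon_Q$. When $j\in Q^-$, the coefficient of $\varepsilon_Q$ is $\pm\sum_{k\in Q^+}W_{jk}$. Therefore
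\[
 \Exp\sum_{j\in S}|G(j)|^2\ge c_0^2\sum_Q\#Q^-=\frac{c_0^2}{16}\,L\cdot\#S .
\]
Since $G$ is the image of the constant sequence $1$, some choice of the signs proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
The entry $m_{jk}$ depends only on $j-k$, $\delta_j$ and $\delta_k$. Take $S$ and $\nu$ from Lemma~\ref{lem:order}, and put $\delta_j=\epsilon^{\nu(j)}$ for $j\in S$. If $\nu(k)<\nu(j)$, substitute $t=s/\delta_k$ in the integral for $m_{jk}$. Dominated convergence shows that $m_{jk}\to W_{jk}$ as $\epsilon\to0$. By antisymmetry,
\[
 m_{jk}\to\sgn(\nu(j)-\nu(k))W_{jk},\qquad j,k\in S .
\]
So for some $\epsilon=\epsilon_L\le\delta_*$, the block $(m_{jk})_{j,k\in S}$ has norm at least $\frac12c\sqrt L$.

Make this choice on pairwise disjoint translates of the squares $S$, one for each $L\ge1$, and put $\delta_j=\delta_*$ elsewhere. Then $(m_{jk})$ is unbounded on $\ell^2(\Z^2)$. For every $p$ with $|\frac1p-\frac12|<\epsilon_*$, the operator $T$ is thus R-bisectorial in $L^p$ and has no bounded $H^\infty$ functional calculus. The same is true of the similar operator $\Pi_B$.
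\end{proof}

\end{document}
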